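\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{Ramanujan pairs, Euler pairs and Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews conjectured in 1979 that all Ramanujan pairs come from the identities of Euler and of Rogers and Ramanujan. Counterexamples are known. We prove that the conjecture is true whenever the two sequences are strictly increasing. We also determine all sets of parts for which the Rogers--Ramanujan difference condition, or more generally Gordon's, leads to a partition identity. This extends the theorems of Andrews and Subbarao on Euler pairs. The same argument decides which partition ideals of order two with distinct parts are equivalent to an ideal of order one.
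\end{abstract}

\subjclass[2020]{Primary 11P84; Secondary 05A17}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\N=\{1,2,\ldots\}$, and let $f_i$ denote the multiplicity of the part $i$ in a partition. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a_1,\ldots,a_r;q)_n=(a_1;q)_n\cdots(a_r;q)_n$.

The following classical identities exchange a condition on the differences between parts for a condition on the parts themselves.

\begin{enumerate}
\item By a formula of Euler, we have for every $m\ge1$
\begin{equation}\label{eq:euler}
\sum_{j\ge0}\frac{q^{mj+\binom j2}}{(q;q)_j}=(-q^m;q)_\infty=\prod_{n\ge m}\frac{1-q^{2n}}{1-q^n}.
\end{equation}

\item The Rogers--Ramanujan identities \cite[Chapter 7]{And1976} are
\begin{equation}\label{eq:RR}
\sum_{j\ge0}\frac{q^{j^2}}{(q;q)_j}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{j\ge0}\frac{q^{j^2+j}}{(q;q)_j}=\frac1{(q^2,q^3;q^5)_\infty}.
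\end{equation}
\end{enumerate}

The minimal difference is $1$ in \eqref{eq:euler} and $2$ in \eqref{eq:RR}. Lehmer \cite{Leh1946} and Alder \cite{Ald1948} showed that no such identity exists for a constant minimal difference greater than $2$. We consider two other ways of changing the conditions. In the first, the minimal difference depends on the position of the parts. In the second, the parts are confined to an arbitrary set.

\subsection{Ramanujan pairs}

For a sequence $b=(b_1,b_2,\ldots)$ of positive integers, put
\[
B_j=b_1+\cdots+b_j,\qquad F_b(q)=\sum_{j\ge0}\frac{q^{B_j}}{(q;q)_j}.
\]
If $b$ is strictly increasing, then $F_b$ counts the partitions $\lambda_1<\lambda_2<\cdots<\lambda_\ell$ with $\lambda_1\ge b_1$ and $\lambda_j-\lambda_{j-1}\ge b_j-b_{j-1}$. Every choice of positive minimal differences arises in this way.

\begin{definition}[cf.~\cite{And1979}]
An infinite set $A=\{a_1<a_2<\cdots\}\subseteq\N$ and an infinite sequence $b$ form a \textit{Ramanujan pair} if
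\[
F_b(q)=\prod_{a\in A}\frac1{1-q^a}.
\]
\end{definition}

The name refers to an incorrect formula of Ramanujan in which both sequences consist of the primes. Andrews \cite{And1979} conjectured that the only pairs are those given by identities of Euler and by \eqref{eq:RR}. Hirschhorn \cite{Hir1980} found two more, with $b=(1,3,3,5,5,\ldots)$ and $b=(2,2,4,4,6,\ldots)$. Blecksmith, Brillhart and Gerst \cite{BBG1986} found another four in a computer search, and Acreman and Loxton \cite{AL1986} studied Ramanujan pairs by asymptotic methods. We shall use the following nonexistence result.

\begin{theorem}[Blecksmith--Brillhart--Gerst \cite{BBG1986}]\label{th:BBG}
No Ramanujan pair has $a_1=1$ and $a_2\ge5$.
\end{theorem}

Our first result is that Andrews' conjecture holds when $b$, like the sequence of primes, is strictly increasing. We assume no periodicity and no bound on the terms of $b$.

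\begin{theorem}\label{th:ram}
A strictly increasing sequence $b$ belongs to a Ramanujan pair if and only if it is one of
\[
(m,m+1,m+2,\ldots)\ \ \text{with $m\ge1$},\qquad (1,3,5,\ldots),\qquad (2,4,6,\ldots).
\]
\end{theorem}

Hirschhorn's examples show that the statement fails for weakly increasing $b$.

\subsection{Euler pairs}

Andrews \cite{And1969} proved that the partitions into distinct parts from $S$ are equinumerous with the partitions into parts from $T$ if and only if $2S\subseteq S$ and $T=S\setminus2S$. Such a pair $(S,T)$ is called an \textit{Euler pair}. Subbarao \cite{Sub1971} treated the condition $f_i\le k-1$, where the answer is $kS\subseteq S$ and $T=S\setminus kS$.

Gordon's theorem (\cite{Gor1961}, \cite[Theorem 7.5]{And1976}) concerns the condition
\begin{equation}\label{eq:gordon}
f_i+f_{i+1}\le k-1\qquad\text{for all $i\ge1$},
\end{equation}
where $k\ge2$. It states that, for $1\le l\le k$, the partitions satisfying \eqref{eq:gordon} and $f_1\le l-1$ are equinumerous with the partitions into parts $\not\equiv0,\pm l\pmod{2k+1}$. The case $k=2$ is \eqref{eq:RR}.

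\begin{definition}
Let $G_S(q)$ be the generating function of the partitions that satisfy \eqref{eq:gordon} and have all parts in $S\subseteq\N$. We call $(S,T)$ a \textit{Gordon pair of order $k$} if $G_S(q)=\prod_{t\in T}(1-q^t)^{-1}$. A set is \textit{separated} if it contains no two consecutive integers.
\end{definition}

\begin{theorem}\label{th:gordon}
The Gordon pairs of order $k$ are exactly the following:
\begin{enumerate}
\item[(i)] $S=\N$ and $T=\{n: n\not\equiv0,\pm k\pmod{2k+1}\}$;
\item[(ii)] $S=\N\setminus\{1\}$ and $T=\{n: n\not\equiv0,\pm1\pmod{2k+1}\}$;
\item[(iii)] $S$ is separated, $kS\subseteq S$ and $T=S\setminus kS$;
\item[(iv)] $k=2$, $S=\{1,2,3\}\cup S'$ and $T=\{1\}\cup\bigl(S'\setminus(2S'\cup\{5\})\bigr)$, where $S'$ is separated, $\min S'=5$ and $2S'\subseteq S'$.
\end{enumerate}
\end{theorem}

In \cite[Chapter 8]{And1976}, Andrews asked which partition ideals are \textit{equivalent} to an ideal of order one. Here equivalent ideals have the same generating function, and an ideal of order one is given by conditions $f_i\le d_i$ with $0\le d_i\le\infty$.

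An ideal of order at most two that consists of partitions into distinct parts is given by a set $S$ of allowed parts and a collection of pairs $\{i,i+1\}\subseteq S$ whose members may not occur together. These pairs are the edges of a graph on $S$, whose connected components we call \textit{blocks}. For this class we answer Andrews' question completely.

\begin{theorem}\label{th:order2}
An ideal of order at most two with distinct parts is equivalent to an ideal of order one if and only if both of the following hold:
\begin{enumerate}
\item[(i)] every block with more than one element is one of
\[
\{1,2\},\quad\{1,2,3\},\quad\{2,3,4\},\quad\N,\quad\N\setminus\{1\};
\]
\item[(ii)] if $\{2,3,4\}$ is a block, then $1\in S$ or $5\in S$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:exp} describes how the product expansion of a series responds to a change in its terms. In Section \ref{sec:ram} we use this to reduce Theorem \ref{th:ram} to ten possible initial segments of $b$, which are excluded in Section \ref{sec:finite}.

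The other two theorems rest on the fact that the product sides have no zeros in the unit disc. We find zeros for infinite blocks in Section \ref{sec:qdiff}, by means of a system of $q$-difference equations, and for finite blocks in Section \ref{sec:blocks}. The proofs are completed in Section \ref{sec:pairs}.

\section{Product exponents}\label{sec:exp}

Every $F\in1+q\Z[[q]]$ has a unique expansion
\[
F=\prod_{n\ge1}(1-q^n)^{-e_n(F)},\qquad e_n(F)\in\Z,
\]
and $e_n(F)$ depends only on $F$ modulo $q^{n+1}$.

\begin{definition}
An infinite, strictly increasing sequence $b$ is \textit{admissible} if $e_n(F_b)\in\{0,1\}$ for all $n$.
\end{definition}

The coefficients of $F_b$ grow faster than any polynomial, so an admissible $b$ has $e_n(F_b)=1$ infinitely often. Theorem \ref{th:ram} is therefore a classification of the admissible sequences.

\begin{lemma}\label{le:compare}
Let $F,P\in1+q\Z[[q]]$ with $F\equiv P\pmod{q^M}$. Then
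\[
\sum_{n\ge1}\bigl(e_n(F)-e_n(P)\bigr)q^n\equiv\frac{F-P}{P}\pmod{q^{2M}}.
\]
\end{lemma}

\begin{proof}
Put $\delta_n=e_n(F)-e_n(P)$. Then $F/P=\prod_{n\ge M}(1-q^n)^{-\delta_n}$, which is congruent to $1+\sum_n\delta_nq^n$ modulo $q^{2M}$.
\end{proof}

\begin{lemma}\label{le:deviate}
Let $b$ and $\beta$ be strictly increasing sequences that first differ at an index $j\ge2$. Put $P=F_\beta$ and
\[
d=b_j-\beta_j,\qquad N=\beta_1+\cdots+\beta_j,\qquad M=\min(N,N+d).
\]
Define integers $c_t$ by
\[
\sum_{t\ge0}c_tq^t=(1-q^{|d|})(q^{j+1};q)_\infty\,U,\qquad\text{where } U=\frac1{(q;q)_\infty P}.
\]
Then
\begin{equation}\label{eq:deviate}
e_{M+t}(F_b)=e_{M+t}(P)-\sgn(d)\,c_t\qquad\text{for }0\le t\le\min(b_j,\beta_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\min(b_j,\beta_j)$, so that $w<M$. In both $F_b$ and $P$, the terms of index greater than $j$ are divisible by $q^{M+w+1}$. Hence
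\[
F_b-P\equiv-\sgn(d)\,\frac{q^M(1-q^{|d|})}{(q;q)_j}\pmod{q^{M+w+1}},
\]
and Lemma \ref{le:compare} applies.
\end{proof}

Write $U=\sum_tu_tq^t$, with $u_t=0$ for $t<0$. Since $(q^{j+1};q)_\infty\equiv1-q^{j+1}/(1-q)$ modulo $q^{2j+3}$, we have
\begin{align}
c_t&=u_t-u_{t-|d|}&&\text{if $t\le j$},\label{eq:c1}\\
c_t&=u_t-u_{t-1}-u_{t-j-1}&&\text{if $|d|=1$ and $t\le2j+2$}.\label{eq:c2}
\end{align}

\section{Ramanujan pairs}\label{sec:ram}

Throughout this section $b$ is admissible and $m=b_1$.

\begin{claim}\label{cl:second}
We have $b_2\in\{m+1,m+2\}$.
\end{claim}

\begin{proof}
Suppose that $b_2\ge m+3$. If $m=1$, then $a_1=1$ and $a_2=B_2\ge5$, contrary to Theorem \ref{th:BBG}.

If $m\ge2$, then $F_b\equiv1+q^m/(1-q)$ modulo $q^{2m+3}$. The elements of $A$ below $2m+2$ are therefore $m,\ldots,2m-1$. There are two partitions of $2m+2$ into these parts. One is $(m+1)+(m+1)$, and the other is $m+(m+2)$ if $m\ge3$ and $2+2+2$ if $m=2$. Hence $e_{2m+2}(F_b)=-1$, a contradiction.
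\end{proof}

This leaves three types of sequences.

\smallskip
\noindent\textbullet\ \textsc{Type I}: $b_2=m+1$.

\smallskip
\noindent\textbullet\ \textsc{Type II}: $b_2=m+2$ and $m\ge3$.

\smallskip
\noindent\textbullet\ \textsc{Type III}: $b_2=m+2$ and $m\le2$.

\subsection{Sequences of type I}

\begin{claim}\label{cl:I}
If $b$ is of type I and is not $(m,m+1,m+2,\ldots)$, then it begins with one of
\begin{gather*}
(3,4,5,6,8),\quad(2,3,5),\quad(2,3,4,5,6,8),\quad(2,3,4,5,6,7,9),\\
(1,2,3,4,7),\quad(1,2,3,4,9),\quad(1,2,3,4,5,8).
\end{gather*}
\end{claim}

\begin{proof}
Apply Lemma \ref{le:deviate} with $\beta=(m,m+1,\ldots)$. Here $j\ge3$, $d\ge1$ and $M=N=mj+\binom j2$, and \eqref{eq:deviate} holds for all $t\le j$. By \eqref{eq:euler},
\[
U=\frac{(-q;q)_{m-1}}{(q^2;q^2)_\infty}=(-q;q)_{m-1}\,(1+q^2+2q^4+3q^6+5q^8+\cdots).
\]
For $n\ge2m$, the exponent $e_n(P)$ is $1$ if $n$ is odd and $0$ if $n$ is even. As $c_0=1$, the number $N$ must be odd. For $t\le j$ we then need $c_t\le1$, and $c_t\le0$ if $t$ is odd. We compute $c_t$ from \eqref{eq:c1}.

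If $m\ge2$ and $d\ge2$, then $c_1=1$. If $m\ge4$ and $d=1$, then $c_3=1$. Both cases are impossible.

If $m=3$ and $d=1$, then $c_6=2$ for $j\ge6$. Since $N$ is odd, only $j=5$ remains.

If $m=2$ and $d=1$, then $c_8=2$ for $j\ge8$. Since $N$ is odd, only $j=3,6,7$ remain.

Finally let $m=1$. Since $N$ is odd, we have $j\ge5$ and $j\ne7$. If $d\notin\{2,4\}$, then $c_4=2$. If $d=4$, then $c_6=2$ for $j\ge6$. If $d=2$, then $c_8=2$ for $j\ge8$. This leaves $(j,d)=(5,2)$, $(5,4)$ and $(6,2)$.
\end{proof}

\subsection{Sequences of type II}

\begin{claim}\label{cl:II}
If $b$ is of type II, then it begins with $(4,6,7)$.
\end{claim}

\begin{proof}
The series $R(z)=\sum_{j\ge0}z^jq^{j^2-j}/(q;q)_j$ satisfies $R(z)=R(zq)+zR(zq^2)$. Iterating this equation gives, modulo $z^5$,
\begin{align*}
\frac{R(z)}{R(zq)}&\equiv1+z-qz^2+(q^2+q^3)z^3-(q^3+2q^4+q^5+q^6)z^4\\
&\equiv(1+z)\bigl(1-qz^2+(q+q^2+q^3)z^3-(q+q^3)(1+q+q^2+q^3)z^4\bigr).
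\end{align*}
Write $R(z)=\prod_{r\ge1,\,s\ge0}(1-z^rq^s)^{-\varepsilon_{r,s}}$ and $L_r=\sum_s\varepsilon_{r,s}q^s$. The corresponding series for $R(z)/R(zq)$ are $(1-q^r)L_r$. Hence
\[
L_1=\frac1{1-q},\qquad L_2=-\frac1{1-q},\qquad L_3=\frac q{1-q},\qquad L_4=-\frac{q+q^3}{1-q}.
\]
Moreover, $q$ divides $L_r$ for all $r\ge3$, because $R(z)=1+z$ at $q=0$.

Take $\beta=(m,m+2,m+4,\ldots)$, so that $P=F_\beta=R(q^m)$. As $m\ge3$, we obtain
\begin{equation}\label{eq:typeII}
e_n(P)=1\quad\text{for }3m<n\le4m,\qquad e_{4m+3}(P)=-1.
\end{equation}

Suppose that $b_3\ge m+4$. Then $B_3\ge3m+6$ and $B_4\ge4m+11$. Since $P\equiv1$ modulo $q^m$, Lemma \ref{le:compare} gives
\[
e_{4m+3}(F_b)=-1+[q^{4m+3}]\,\frac{q^{B_3}-q^{3m+6}}{(q;q)_3}.
\]
The coefficients of $1/(q;q)_3$ are weakly increasing, so this exponent is negative.

Hence $b_3=m+3$, and Lemma \ref{le:deviate} applies with $j=3$, $d=-1$, $M=3m+5$, $c_0=1$ and $c_1=0$. By \eqref{eq:typeII}, we get $e_{3m+5}(F_b)=2$ if $m\ge5$, and $e_{15}(F_b)=-1$ if $m=3$. Therefore $m=4$.
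\end{proof}

\subsection{Sequences of type III}

\begin{claim}\label{cl:III1}
If $b$ begins with $(1,3,5,7)$, then $b=(1,3,5,7,9,\ldots)$.
\end{claim}

\begin{proof}
Otherwise apply Lemma \ref{le:deviate} with $\beta=(1,3,5,\ldots)$. We have $j\ge5$, $d\ge-1$ and $N=j^2$, and \eqref{eq:deviate} holds for $t\le2j-2$. By \eqref{eq:RR}, $e_n(P)=1$ exactly when $n\equiv\pm1\pmod5$. Also $U=1/(q^2,q^3,q^5;q^5)_\infty$, so that
\[
(u_0,\ldots,u_{10})=(1,0,1,1,1,2,2,3,4,4,7).
\]
If $j=5$, then $e_{25}(F_b)=-1$ for $d>0$, and $e_{24}(F_b)=2$ for $d=-1$.

Let $j\ge6$. If $|d|=1$, then $c_{10}=3-u_{9-j}\ge2$ by \eqref{eq:c2}, which is impossible. If $d\ge2$, then $c_5,c_6\ge1$ by \eqref{eq:c1}. This forces $e_{N+5}(P)=e_{N+6}(P)=1$, but two consecutive integers cannot both be congruent to $\pm1$ modulo $5$.
\end{proof}

\begin{claim}\label{cl:III2}
If $b$ begins with $(2,4,6)$, then $b=(2,4,6,8,\ldots)$.
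\end{claim}

\begin{proof}
Otherwise apply Lemma \ref{le:deviate} with $\beta=(2,4,6,\ldots)$. We have $j\ge4$, $d\ge-1$ and $N=j^2+j$, and \eqref{eq:deviate} holds for $t\le2j-1$. Now $e_n(P)=1$ exactly when $n\equiv\pm2\pmod5$. Also $U=1/(q,q^4,q^5;q^5)_\infty$, so that
\[
(u_0,\ldots,u_{10})=(1,1,1,1,2,3,4,4,5,7,10).
\]
If $d\ge1$, then $c_0,c_4\ge1$, which forces $e_N(P)=e_{N+4}(P)=1$. Hence $N\equiv3\pmod5$, and this is impossible for $N=j^2+j$.

Let $d=-1$. If $j=4$ or $j=5$, then $c_4=1$ gives $e_{23}(F_b)=2$ or $e_{33}(F_b)=2$, respectively. If $j\ge6$, then $c_{10}=3-u_{9-j}\ge2$. Each case is a contradiction.
\end{proof}

\section{The remaining initial segments}\label{sec:finite}

\subsection{The main idea}

It remains to examine the seven initial segments of Claim \ref{cl:I}, together with $(4,6,7)$, $(1,3)$ and $(2,4)$. We do this by a tree search, a method applied to Ramanujan pairs in \cite{BBG1986}. After the reductions above, the tree is finite.

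For a finite sequence $p=(b_1,\ldots,b_j)$, put $F_p=\sum_{i=0}^jq^{B_i}/(q;q)_i$.

\begin{lemma}\label{le:next}
Suppose that $e_n(F_p)\notin\{0,1\}$. Then every admissible sequence beginning with $p$ satisfies
\begin{equation}\label{eq:next}
b_j<b_{j+1}\le n-B_j.
\end{equation}
\end{lemma}

\begin{proof}
If $B_{j+1}>n$, then $e_n(F_b)=e_n(F_p)$.
\end{proof}

Each row of Tables \ref{ta:1}--\ref{ta:3} lists a segment $p$, an index $n$ and the exponent $e_n(F_p)$. The last column gives the values of $b_{j+1}$ permitted by \eqref{eq:next}. It is empty when there are none.

\begin{table}[ht]
\caption{Segments of types I and II}\label{ta:1}
\centering\footnotesize
\begin{tabular}[t]{lrrc}
\hline
$p$&$n$&$e_n$&next\\
\hline
$(3,4,5,6,8)$&33&$-1$&\\
$(2,3,4,5,6,8)$&35&$-1$&\\
$(2,3,4,5,6,7,9)$&45&$-1$&\\
$(1,2,3,4,7)$&23&$-1$&\\
$(1,2,3,4,9)$&21&$-1$&\\
$(1,2,3,4,5,8)$&33&$-1$&9, 10\\
$(1,2,3,4,5,8,9)$&33&$-1$&\\
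$(1,2,3,4,5,8,10)$&36&$-1$&\\
$(4,6,7)$&23&$2$&\\
\hline
\end{tabular}\quad
\begin{tabular}[t]{lrrc}
\hline
$p$&$n$&$e_n$&next\\
\hline
$(2,3,5)$&18&$-1$&6--8\\
$(2,3,5,6)$&26&$-1$&7--10\\
$(2,3,5,6,7)$&28&$2$&\\
$(2,3,5,6,t)$, $8\le t\le10$&27&$-1$&\\
$(2,3,5,7)$&24&$-1$&\\
$(2,3,5,8)$&29&$-1$&9--11\\
$(2,3,5,8,9)$&31&$2$&\\
$(2,3,5,8,t)$, $t=10,11$&33&$-1$&\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Segments beginning with $(1,3)$}\label{ta:2}
\centering\footnotesize
\begin{tabular}{lrrc}
\hline
$p$&$n$&$e_n$&next\\
\hline
$(1,3)$&12&$-1$&4--8\\
$(1,3,t)$, $t=4,7$&12&$-1$&\\
\hline
$(1,3,5)$&18&$-1$&6--9\\
$(1,3,5,6)$&26&$-1$&7--11\\
$(1,3,5,6,t)$, $t=7,9,10,11$&28&$-1$&\\
$(1,3,5,6,8)$&32&$-1$&9\\
$(1,3,5,6,8,9)$&34&$-1$&\\
$(1,3,5,8)$&18&$-1$&\\
$(1,3,5,9)$&32&$-1$&10--14\\
$(1,3,5,9,10)$&38&$2$&\\
$(1,3,5,9,12)$&40&$2$&\\
$(1,3,5,9,t)$, $t=11,13,14$&35&$-1$&\\
\hline
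$(1,3,6)$&20&$-1$&7--10\\
$(1,3,6,7)$&30&$-2$&8--13\\
$(1,3,6,7,8)$&33&$2$&\\
$(1,3,6,7,t)$, $9\le t\le13$&30&$<0$&\\
$(1,3,6,8)$&28&$-1$&9, 10\\
$(1,3,6,8,9)$&28&$-1$&\\
$(1,3,6,8,10)$&38&$2$&\\
$(1,3,6,9)$&20&$-1$&\\
$(1,3,6,10)$&30&$-1$&\\
\hline
$(1,3,8)$&28&$-1$&9--16\\
$(1,3,8,s)$, $9\le s\le13$&$s+29$&$-2$&$(s+1)$--17\\
$(1,3,8,s,t)$, $9\le s\le13$, $s<t\le17$, $t\ne10,12$&$s+29$&$<0$&\\
$(1,3,8,9,10)$&36&$2$&\\
$(1,3,8,9,12)$&33&$2$&\\
$(1,3,8,10,12)$&46&$2$&\\
$(1,3,8,11,12)$&35&$2$&\\
$(1,3,8,14)$&43&$-1$&15--17\\
$(1,3,8,14,15)$&46&$2$&\\
$(1,3,8,14,16)$&43&$-1$&\\
$(1,3,8,14,17)$&52&$-1$&\\
$(1,3,8,15)$&28&$-1$&\\
$(1,3,8,16)$&29&$-1$&\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Segments beginning with $(2,4)$}\label{ta:3}
\centering\footnotesize
\begin{tabular}[t]{lrrc}
\hline
$p$&$n$&$e_n$&next\\
\hline
$(2,4)$&14&$-1$&5--8\\
$(2,4,5)$&19&$-1$&6--8\\
$(2,4,5,6)$&17&$2$&\\
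$(2,4,5,t)$, $t=7,8$&24&$-1$&\\
$(2,4,8)$&24&$-1$&9, 10\\
$(2,4,8,t)$, $t=9,10$&29&$2$&\\
$(2,4,7)$&21&$-1$&8\\
\hline
\end{tabular}\quad
\begin{tabular}[t]{lrrc}
\hline
$p$&$n$&$e_n$&next\\
\hline
$(2,4,7,8)$&32&$-1$&9--11\\
$(2,4,7,8,9)$&42&$-1$&10--12\\
$(2,4,7,8,9,10)$&40&$2$&\\
$(2,4,7,8,9,11)$&44&$-1$&\\
$(2,4,7,8,9,12)$&44&$-1$&\\
$(2,4,7,8,10)$&37&$2$&\\
$(2,4,7,8,11)$&35&$-1$&\\
\hline
\end{tabular}
\end{table}

\subsection{Checking the entries}

Every entry follows from the recursion
\[
e_n(F)=[q^n]F-[q^n]\prod_{i<n}(1-q^i)^{-e_i(F)}.
\]
The numbers stay small if the first factors of the product are removed beforehand. For Table \ref{ta:1} one may compare with \eqref{eq:euler} or with $R(q^4)$, using Lemma \ref{le:compare}. For Tables \ref{ta:2} and \ref{ta:3}, respectively, one may use
\begin{align*}
(1-q)(1-q^4)(1-q^6)F_p&=1-q^{12}+(1+q^2)(1+q^3)\sum_{i=3}^j\frac{q^{B_i}}{(q^4;q)_{i-3}},\\
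(1-q^2)(1-q^3)F_p&=1+q^7+q^8+\frac1{1-q}\sum_{i=3}^j\frac{q^{B_i}}{(q^4;q)_{i-3}}.
\end{align*}

\begin{example}
For $p=(1,3,6,8,10)$, the first of these series is
\[
1+q^{10}+q^{13}+q^{15}+\frac{1+q^3}{1-q^2}\left(q^{18}+\frac{q^{28}}{1-q^5}\right).
\]
Below $38$, its exponents are $1$ at $10$, $13$, $15$, $18$, $21$, $22$, $24$, $27$, $29$, $32$, $33$, $35$, and $0$ elsewhere. The only partitions of $38$ into these parts are $10+10+18$ and $10+13+15$. The coefficient of $q^{38}$ is $4$, so $e_{38}(F_p)=2$. Since $B_5=28$, condition \eqref{eq:next} reads $10<b_6\le10$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:ram}]
The listed sequences are admissible by \eqref{eq:euler} and \eqref{eq:RR}. Suppose that $b$ is another admissible sequence. By Claims \ref{cl:second}--\ref{cl:II}, it begins with a segment in the tables. Let $p$ be the longest such segment.

By Lemma \ref{le:next}, the next term of $b$ appears in the last column of the row of $p$. Every extension indicated in that column is again in the tables, apart from $(1,3,5,7)$ and $(2,4,6)$. These two are excluded by Claims \ref{cl:III1} and \ref{cl:III2}. This contradicts the choice of $p$.
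\end{proof}

\section{A system of $q$-difference equations}\label{sec:qdiff}

From now on we fix $k\ge2$, and intervals consist of integers. The aim of this section is the following result.

\begin{proposition}\label{pr:infinite}
If $a\ge3$, then $G_{[a,\infty)}(q)$ has a zero with $|q|<1$.
\end{proposition}

\subsection{Reduction to Gordon's products}

For $1\le l\le k$, let $J_l(x)$ count the partitions satisfying \eqref{eq:gordon} and $f_1\le l-1$, with $x$ marking the number of parts. Put $J_0=0$. Subtracting $1$ from every part of a partition with $f_1=l-1$ gives the classical system \cite[Chapter 7]{And1976}
\[
J_l(x)-J_{l-1}(x)=(xq)^{l-1}J_{k-l+1}(xq).
\]
We solve it for the shifted functions:
\begin{equation}\label{eq:system}
J_l(xq)=(xq)^{l-k}\bigl(J_{k+1-l}(x)-J_{k-l}(x)\bigr).
\end{equation}
Since $G_{[a,\infty)}=J_k(q^{a-1})$, applying \eqref{eq:system} a total of $a-1$ times yields
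\begin{equation}\label{eq:tail}
G_{[a,\infty)}(q)=\sum_{l=1}^kr_l(q)J_l(1),\qquad r_l\in\Z[q^{-1}].
\end{equation}
Explicit expansions of this kind were given by Garrett, Ismail and Stanton \cite{GIS1999} for $k=2$; see also Berkovich and Paule \cite{BP2001}. We need only one property of the coefficients.

\begin{claim}\label{cl:adjacent}
If $a\ge3$, then $r_l\ne0$ and $r_{l+1}\ne0$ for some $l$ with $1\le l<k$.
\end{claim}

\begin{proof}
The nonzero $(l,l')$ entries of the matrix in \eqref{eq:system} are monomials of sign $(-1)^{l+l'+k+1}$. Hence no cancellation occurs in a product of such matrices. After one application of \eqref{eq:system}, the set of indices that occur is $\{1\}$, and after two it is $\{k-1,k\}$. If the set contains $l$ and $l+1$ at some stage, then it contains $k-l$ and $k+1-l$ at the next.
\end{proof}

\subsection{Zeros of combinations of modular functions}

Let $\HH$ be the upper half-plane.

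\begin{lemma}\label{le:hurwitz}
Let $\chi_1,\ldots,\chi_k$ be linearly independent modular functions for a subgroup $\Gamma$ of finite index in $\mathrm{SL}_2(\Z)$, holomorphic on $\HH$. Let $\rho=(\rho_1,\ldots,\rho_k)$ be a vector of entire functions whose values do not all lie on one line through the origin. Then $\sum_l\rho_l(\tau)\chi_l(\tau)$ has a zero in $\HH$.
\end{lemma}

\begin{proof}
Let $V$ be the complex span of the $\chi_l$. If $\chi\in V$ has no zero in $\HH$, then its divisor on the compact modular curve is supported at the cusps and has degree zero. It is also bounded below by a divisor depending only on $V$. There are finitely many such divisors, so the zero-free elements of $V$ lie on finitely many lines.

By the identity theorem, the real $x$ for which $\rho(x)$ lies on a given line form a discrete set. We may therefore choose a real quadratic irrational $x$ such that $\chi=\sum_l\rho_l(x)\chi_l$ is not identically zero and has a zero in $\HH$.

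The point $x$ is fixed by a hyperbolic element of $\mathrm{SL}_2(\Z)$. A suitable power $\gamma$ of this element lies in $\Gamma$ and has $x$ as its attracting fixed point. Then
\[
\sum_l\rho_l(\gamma^n\tau)\chi_l(\gamma^n\tau)=\sum_l\rho_l(\gamma^n\tau)\chi_l(\tau)\longrightarrow\chi(\tau)\qquad(n\to\infty)
\]
locally uniformly on $\HH$. By Hurwitz's theorem, the left side has a zero for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:infinite}]
Put $q=e^{2\pi\mathrm{i}\tau}$ and $w_l=\frac{(2k+1-2l)^2}{8(2k+1)}-\frac1{24}$. By Gordon's theorem and the Jacobi triple product identity,
\[
\chi_l(\tau):=q^{w_l}J_l(1)=\frac1{\eta(\tau)}\sum_{n\in\Z}(-1)^nq^{\frac{((4k+2)n+2k+1-2l)^2}{8(2k+1)}}.
\]
These quotients of theta series are modular functions for a common congruence subgroup, and they are holomorphic on $\HH$. They are linearly independent because the $w_l$ are distinct.

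By \eqref{eq:tail}, $G_{[a,\infty)}=\sum_l\rho_l\chi_l$ with $\rho_l(\tau)=r_l(q)e^{-2\pi\mathrm{i}w_l\tau}$. Take $l$ as in Claim \ref{cl:adjacent}. The difference $w_l-w_{l+1}=(k-l)/(2k+1)$ is not an integer, so $\rho_l/\rho_{l+1}$ is not invariant under $\tau\mapsto\tau+1$. In particular it is not constant, and Lemma \ref{le:hurwitz} applies.
\end{proof}

\section{Finite blocks}\label{sec:blocks}

\begin{proposition}\label{pr:finite}
Let $I$ be a finite interval with at least two elements. Then $G_I$ has no zero with $|q|<1$ if and only if $I$ is $[1,2]$, $[1,3]$ or $[2,4]$. Moreover,
\begin{align}
G_{[1,2]}&=\frac{(1-q^k)(1-q^{k+1})}{(1-q)(1-q^2)},\label{eq:12}\\
G_{[1,3]}&=\frac{(1-q^k)(1-q^{k+1})(1-q^{2k+1})}{(1-q)(1-q^2)(1-q^3)},\label{eq:13}\\
G_{[2,4]}&=\frac{(1-q^{2k})(1-q^{2k+1})(1-q^{2k+2})}{(1-q^2)(1-q^3)(1-q^4)}.\label{eq:24}
\end{align}
\end{proposition}

Write $I=[a,a+L-1]$. The polynomial $G_I$ has nonnegative integer coefficients and constant term $1$, so the product of the moduli of its zeros is at most $1$. If it has no zero in the open unit disc, then all of its zeros lie on the unit circle. In that case $G_I$ is palindromic.

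\subsection{Intervals of length other than three}

\begin{claim}\label{cl:palin}
If $L\ge4$, or if $L=2$ and $a\ge2$, then $G_I$ is not palindromic.
\end{claim}

\begin{proof}
Let $I'$ consist of the elements of $I$ that have the same parity as $\max I$. Grouping the elements of $I$ in pairs from the top, we see that
\[
D:=\deg G_I=(k-1)\sum_{i\in I'}i.
\]
This size is attained when $f_i=k-1$ for all $i\in I'$. If $L$ is even, we may replace one part $a+1$ by $a$, so $q^{D-1}$ occurs in $G_I$. For $a\ge2$ the term $q$ does not occur. This settles the case of even $L$ and $a\ge2$.

In the remaining cases, choose uniformly at random a partition $\lambda$ counted by $G_I$. It suffices to show that its expected size $\E|\lambda|$ exceeds $D/2$. Put $\mu_i=\E f_i$, where $f_i=0$ for $i\notin I$. For $i\in I$, given all other multiplicities, $f_i$ is uniform on $[0,\,k-1-\max(f_{i-1},f_{i+1})]$. Bounding the maximum by the sum gives
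\begin{equation}\label{eq:mean}
\mu_{i-1}+2\mu_i+\mu_{i+1}\ge k-1.
\end{equation}
The inequality is strict if $i$ is not an endpoint of $I$, because $f_{i-1}=f_{i+1}=1$ then has positive probability.

Let $L\ge4$ be even and $a=1$. Multiplying \eqref{eq:mean} by $i$ and summing over $i\in I'$ gives $2\E|\lambda|>D$.

Let $L\ge5$ be odd, and let $c$ be the midpoint of $I$. Summing \eqref{eq:mean} over $i\in I'$ gives $2\sum_i\mu_i>(k-1)|I'|$. By the symmetry about $c$, we have $\E|\lambda|=c\sum_i\mu_i$ and $D=c(k-1)|I'|$. Again $2\E|\lambda|>D$.
\end{proof}

The polynomial $G_{[1,2]}$ counts the partitions inside a $(k-1)\times2$ rectangle, which gives \eqref{eq:12}.

\subsection{Intervals of length three}

Let $I=[c-1,c+1]$ and $n=2k+1$. Summing over $f_c=k-r$, we get
\[
G_I=\sum_{r=1}^kq^{c(k-r)}\frac{(1-q^{(c-1)r})(1-q^{(c+1)r})}{(1-q^{c-1})(1-q^{c+1})}.
\]
Hence
\begin{equation}\label{eq:three}
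(1-q^{c-1})(1-q^{c+1})G_I=q^{ck}\sum_{r=-k}^k(q^{cr}-q^r)=\frac{1-q^{nc}}{1-q^c}-q^{k(c-1)}\frac{1-q^n}{1-q}.
\end{equation}
For $c=2$ and $c=3$ the right side factors, and we obtain \eqref{eq:13} and \eqref{eq:24}.

\begin{claim}\label{cl:three}
If $c\ge4$, then $G_I$ has a zero off the unit circle.
\end{claim}

\begin{proof}
Suppose not. Substituting $q=e^{2\mathrm{i}u/(nc)}$ in \eqref{eq:three}, we find that
\[
g(u)=h(u)-\sin u,\qquad\text{where } h(u)=\frac{\sin(u/c)\sin(u/n)}{\sin(u/(nc))},
\]
has only real zeros. A real trigonometric polynomial with only real zeros is a constant times a product of factors $\sin(\alpha u+\beta)$ with $\alpha,\beta$ real. Thus $\log|g|$ is concave between consecutive zeros, that is,
\begin{equation}\label{eq:laguerre}
g(u)g''(u)\le g'(u)^2\qquad\text{for all real $u$}.
\end{equation}

We have $h(u)=\sum_j\sin(\nu_ju)$, where $nc\,\nu_j$ runs through $|n-c|+1$, $|n-c|+3$, \ldots, $n+c-1$. Here $\sum_j\nu_j=1$, and $0<\nu_j\le2/5$ because $n\ge5$ and $c\ge4$.

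Take $u=5\pi/2$, so that $0<\nu_ju\le\pi$. Since $(\sin v)/v$ decreases on $(0,\pi)$,
\[
h(u)\ge u\cdot\frac{\sin(u/c)}{u/c}\cdot\frac{\sin(u/n)}{u/n}\ge\frac8\pi\sin\frac{5\pi}8>2.35.
\]
Since $v\sin v<1.82$ on $[0,\pi]$,
\[
-h''(u)=\frac1u\sum_j\nu_j\cdot(\nu_ju)\sin(\nu_ju)<0.24.
\]
Finally, $|g'(u)|=|h'(u)|\le1$. Therefore
\[
g(u)g''(u)=\bigl(h(u)-1\bigr)\bigl(1+h''(u)\bigr)>1.35\cdot0.76>1\ge g'(u)^2,
\]
contrary to \eqref{eq:laguerre}.
\end{proof}

Claims \ref{cl:palin} and \ref{cl:three}, together with \eqref{eq:12}--\eqref{eq:24}, prove Proposition \ref{pr:finite}.

\section{Gordon pairs and ideals of order two}\label{sec:pairs}

\begin{proof}[Proof of Theorem \ref{th:gordon}]
We have $G_S=\prod_IG_I$, where $I$ runs through the maximal intervals of $S$. The product converges absolutely for $|q|<1$. If $(S,T)$ is a Gordon pair, then $G_S$ has no zero in the unit disc, and so no factor $G_I$ has one. By Propositions \ref{pr:infinite} and \ref{pr:finite}, every $I$ with more than one element is one of
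\[
[1,2],\quad[1,3],\quad[2,4],\quad[1,\infty),\quad[2,\infty).
\]
All five contain $2$, so at most one occurs. The last two give (i) and (ii), by Gordon's theorem.

Otherwise let $S'$ be the set of isolated elements of $S$. Then
\[
G_{S'}=\prod_{s\in S'}\frac{1-q^{ks}}{1-q^s},\qquad e_n(G_{S'})=\mathbf 1_{S'}(n)-\mathbf 1_{kS'}(n).
\]
If $S=S'$, these exponents lie in $\{0,1\}$ exactly when $kS\subseteq S$. This gives (iii), as in \cite{Sub1971}.

Suppose that $S=I\cup S'$, where $I$ is one of the three finite intervals. Every $n$ with $e_n(G_I)<0$ must lie in $S'$. In particular, no such $n$ is adjacent to $I$, and no two are consecutive. By \eqref{eq:12}--\eqref{eq:24}, negative exponents occur
\begin{itemize}
\item for $I=[1,2]$: at $3$ if $k=2$, and at $k$ and $k+1$ if $k\ge3$;
\item for $I=[1,3]$: at $4$ if $k=3$, and at $k$ and $k+1$ if $k\ge4$;
\item for $I=[2,4]$: at $2k+1$ and $2k+2$.
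\end{itemize}
The only case left is $I=[1,3]$ with $k=2$. Here $G_I=(1-q^5)/(1-q)$ and $S'\subseteq[5,\infty)$. The exponents of $G_S$ lie in $\{0,1\}$ exactly when $5\in S'$ and $2S'\subseteq S'$, which gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order2}]
Take $k=2$. The generating function of the ideal is the product of the $G_I$ over its blocks $I$. The generating function of an ideal of order one has no zero in the unit disc, so Propositions \ref{pr:infinite} and \ref{pr:finite} show that (i) is necessary.

If (ii) fails, then the ideal contains partitions of $2$ and of $3$, but none of $1$ or $5$. An equivalent ideal of order one would allow the parts $2$ and $3$, and hence the partition $2+3$. So (ii) is necessary too.

Conversely, assume (i) and (ii). Start with $d_i=1$ if $\{i\}$ is a block, and $d_i=0$ otherwise. There is at most one larger block $I$, for which we make the following changes.
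\begin{itemize}
\item If $I=\{1,2\}$, put $d_1=2$. If $I=\{1,2,3\}$, put $d_1=4$.
\item If $I=\{2,3,4\}$ and $1\in S$, put $d_1=4$ and $d_3=1$.
\item If $I=\{2,3,4\}$ and $1\notin S$, so that $5\in S$, put $d_2=4$, $d_3=1$ and $d_5=0$.
\item If $I=\N$ (resp.~$I=\N\setminus\{1\}$), put $d_i=\infty$ for $i\equiv\pm1$ (resp.~$i\equiv\pm2$) modulo $5$.
\end{itemize}
By \eqref{eq:12}--\eqref{eq:24} and \eqref{eq:RR}, the ideal defined by $f_i\le d_i$ has the required generating function.
\end{proof}

\section{Closing remarks}

We have not classified the Ramanujan pairs in which $b$ fails to be strictly increasing. Strict growth keeps the terms of $F_b$ far enough apart for Lemma \ref{le:deviate} to be useful. This is lost, for instance, when $b$ begins with a long run of $1$'s.

It would also be interesting to remove the restriction to distinct parts in Theorem \ref{th:order2}. An infinite block may then carry frequency conditions that change from one part to the next, and there need not be a finite system such as \eqref{eq:system}.

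\end{document}
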